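# Unitarity Bounds on the $D_s^{(*)}$ Rescattering Contribution to the $B_s\to\gamma\gamma$ Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the contribution of all $D_s^{(*)+}D_s^{(*)-}$ intermediate states to $B_s\to\gamma\gamma$, with no model for the meson–photon couplings and no cutoff. We work at leading order in $\alpha_s$, with heavy quark and flavour symmetry and a factorized weak vertex. The $D_sD_s$ state then cancels the longitudinal $D_s^*D_s^*$ state, and $D_sD_s^*$ drops out. The absorptive part gives a branching ratio of at most $6.3\times10^{-9}$, thirty times below the existing estimate. With the real part included the bound is $4.5\times10^{-8}$, if the spectrum is smooth over $0.27$ GeV around the $B_s$ mass. The dependence on this scale is logarithmic.

---

The decay $B_s\to\gamma\gamma$ can be calculated in QCD factorization [1,2]. Its predicted branching ratio lies between a few times $10^{-7}$ and about $10^{-6}$, not far below the Belle limit of $3.1\times10^{-6}$ [3]. Its use as a probe of new physics requires control of the rescattering of the abundant $D_s^{(*)}D_s^{(*)}$ final states into two photons. Choudhury and Ellis [4] estimated this effect with pointlike mesons and obtained $6.5\times10^{-6}$. Liu, Zhang and Zheng [5] corrected that calculation and varied the magnetic coupling $\phi_V$ of the $D_s^*$ between 0 and 1. Their largest values, at $\phi_V=1$, are

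$$
{\cal BR}_{\rm abs}(B_s\to 2D_s^*\to2\gamma)\simeq1.9\times10^{-7},\qquad
{\cal BR}(B_s\to 2D_s^*\to2\gamma)\simeq3.7\times10^{-7}. \tag{1}
$$

The first number is the absorptive part. The second includes a real part taken from a divergent dispersion integral with a cutoff. They concluded that the effect is at most a few times $10^{-7}$, which is the size of the standard model rate itself.

Later work has used quark degrees of freedom. Bosch and Buchalla [1] calculated the charm quark loop with two photons attached, which is dual to the sum over hadronic states. They suggested that meson models may miss cancellations and so overestimate the effect. Soft gluon emission from a charm loop with one photon attached was calculated in Refs. [6]. These results do not limit the contribution of a given set of hadronic channels, and we know of no later evaluation of the $D_s^{(*)}$ loops.

Here we replace Eq. (1) by smaller upper bounds that cover all the channels $D_s^{(*)+}D_s^{(*)-}$ and their interference. We introduce the following assumptions one at a time:

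(a) The inclusive $J=0$ probability for $\gamma\gamma\to$ charm is given by lowest order QCD (quark–hadron duality).

(b) Flavour $SU(3)$ holds.

(c) Heavy quark spin symmetry holds, and the weak vertex factorizes. Factorization is also assumed in Refs. [4,5].

We neglect $V_{ub}$ and the $B_s$ width difference, write $M=5.367$ GeV for the $B_s$ mass, and quote central values.

We begin with the absorptive part, using unitarity as in the classic treatment of $K_L\to\mu^+\mu^-$ [7]. All states have $J=0$ and unit norm. The label $\eta=\pm$ denotes the two-photon state with $J^{PC}=0^{\pm+}$. We write $S=1+2it$ and remove the CKM phase from the decay amplitudes $a_X$, normalized so that $|a_X|^2$ is a branching ratio. Unitarity and time reversal give $a=Sa^*$. To order $\alpha$ this reads

$$
{\rm Im}\,a_\eta=\sum_X t_{\eta X}\,a_X^* . \tag{2}
$$

Let ${\cal D}$ be the set of $D_s^{(*)+}D_s^{(*)-}$ states. Its contribution $\rho_\eta$ is the real part of the sum in Eq. (2) restricted to ${\cal D}$, and ${\cal BR}_{\rm abs}=\rho_+^2+\rho_-^2$. The Schwarz inequality gives

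$$
{\cal BR}_{\rm abs}\le\sum_\eta p_\eta({\cal D})\,{\cal BR}_\eta({\cal D}),\qquad
p_\eta({\cal D})=\sum_{X\in{\cal D}}|t_{\eta X}|^2 . \tag{3}
$$

Here ${\cal BR}_\eta({\cal D})$ is the branching ratio into the $0^{\eta+}$ part of ${\cal D}$. Eq. (3) holds for any form factors, magnetic moments and exchanged particles.

The sum $p_\eta({\cal D})$ cannot exceed the corresponding sum $p_\eta$ over all states containing charm, which we now calculate. Suppose that two photons of helicities $(+,+)$ produce a two-body parity eigenstate $X$, of velocity $\beta$, with amplitude ${\cal M}=2e^2N_X/(1-\beta^2\cos^2\theta)$. Then

$$
t_{\eta X}=\sqrt2\,\sqrt{\frac\beta2}\,\frac1{32\pi}\int_{-1}^1 d\cos\theta\,{\cal M}
=\frac{\alpha N_XL}{4\sqrt\beta},\qquad L=\ln\frac{1+\beta}{1-\beta}. \tag{4}
$$

The first factor comes from forming the photon parity eigenstate, and the second from phase space with identical photons.

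For a quark pair of given colour and equal helicities, the Born amplitudes are $2e^2Q_c^2\sqrt{1-\beta^2}\,(1\pm\beta)/(1-\beta^2\cos^2\theta)$, up to phases. Hence $N_X=\sqrt{2N_c}\,Q_c^2\sqrt{1-\beta^2}$ for the colour singlet $0^-$ state, and $\beta$ times this for the $0^+$ state. Assumption (a) therefore gives

$$
p_+=\frac{2\alpha^2}{27}\,\beta(1-\beta^2)L^2,\qquad
p_-=\frac{2\alpha^2}{27}\,\frac{1-\beta^2}{\beta}L^2 . \tag{5}
$$

As a check, replacing $N_cQ_c^4$ by 1 in $p_-$ gives the known ratio $\Gamma_{\rm abs}(K_L\to\mu\mu)/\Gamma(K_L\to\gamma\gamma)$ [7].

The two functions of $\beta$ in Eq. (5) have maxima $1.504$ and $2.209$, at $\beta\simeq0.87$ and $0.74$. Thus, for any energy and any charm quark mass,

$$
p_+\le\bar p_+=6.0\times10^{-6},\qquad p_-\le\bar p_-=8.8\times10^{-6}. \tag{6}
$$

The effective Lagrangian behind Eq. (1) violates these limits. The $\phi_V=1$ helicity amplitudes of Ref. [5] correspond to $\sum N_X^2=2(1+\beta^2)^2+(1-\beta^2)^2$ for $0^+$ and to $8\beta^2$ for $0^-$. At $\beta=0.617$, Eq. (4) gives $\sum|t|^2=0.88\,\alpha^2$ and $0.64\,\alpha^2$. In that model the $D_s^*D_s^*$ channel alone exceeds all charm production by factors of about eight and four.

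At lowest order both photons couple to the charm current, which is a flavour singlet. Under (b), the pairs $D_s^{(*)+}D_s^{(*)-}$, $D^{(*)+}D^{(*)-}$ and $D^{(*)0}\bar D^{(*)0}$ are then equally probable, so that

$$
F\equiv p_\eta({\cal D})/p_\eta\le\tfrac13 . \tag{7}
$$

This is the analogue of the bound on the timelike Isgur–Wise function in Refs. [8]. We use it only on the physical cut.

LHCb [9] has measured

$$
{\cal BR}(B_s\to D_s^{(*)}D_s^{(*)})=(3.05\pm0.41)\%,\qquad
{\cal BR}(B_s\to D_s^*D_s^*)=(1.27\pm0.19)\% . \tag{8}
$$

Eqs. (3) and (6) give ${\cal BR}_{\rm abs}\le2.7\times10^{-7}$ from (a) alone. Adding (b), but still assuming nothing about the weak vertex, we obtain

$$
{\cal BR}_{\rm abs}\le9\times10^{-8}. \tag{9}
$$

Eq. (3) is saturated only if the weak decay and the two photons populate the same combination of channels. We now show that under (c) the two combinations are far from parallel.

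We take a common meson mass $m=(m_{D_s}+3m_{D_s^*})/4=2.076$ GeV. The mesons have rapidities $\pm y$, with $\gamma=\cosh y=\sqrt s/2m$ and $\beta=\tanh y$. At $s=M^2$ this gives $\gamma_0=1.292$ and $\beta_0=0.634$. All spins are quantized along the $D_s^+$ direction. Writing the heavy quark first, the meson spin states are

$$
P=\frac{\uparrow\downarrow-\downarrow\uparrow}{\sqrt2},\qquad
V_0=\frac{\uparrow\downarrow+\downarrow\uparrow}{\sqrt2},\qquad
V_\uparrow=\,\uparrow\uparrow,\qquad V_\downarrow=\,\downarrow\downarrow .
$$

In two-meson states the $c\bar s$ meson stands first. The transverse states are $|\!\parallel\rangle,|\!\perp\rangle=(V_\uparrow V_\downarrow\pm V_\downarrow V_\uparrow)/\sqrt2$.

Consider first production by two photons, which we treat in the standard way [10]. A $c\bar c$ pair with $J=0$ has zero spin projection on its axis. It is a spin triplet for $0^+$ and a singlet for $0^-$, and soft interactions do not change these spins. The soft source of the light quarks is invariant under rotations about the axis and under reflections in planes containing it. This forces the $\bar ss$ spins into the triplet with zero projection. The state produced is therefore

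$$
|e_\pm\rangle=\tfrac12(\uparrow\downarrow\pm\downarrow\uparrow)_{c\bar c}\,(\uparrow\downarrow+\downarrow\uparrow)_{\bar ss}.
$$

Regrouping the spins into mesons gives

$$
|e_+\rangle=\tfrac12(V_0V_0-PP)+\tfrac1{\sqrt2}|\!\parallel\rangle,\qquad
|e_-\rangle=\tfrac12(PV_0-V_0P)+\tfrac1{\sqrt2}|\!\perp\rangle . \tag{10}
$$

Thus $t_{\eta X}=\tau_\eta\langle e_\eta|X\rangle$, where $|\tau_\eta|^2=Fp_\eta$ and the phase of $\tau_\eta$ is unknown.

Consider next the weak decay. In the heavy quark limit the factorized amplitude [11] is the free quark amplitude for $b\to c\bar cs$ times a spectator overlap,

$$
\zeta(\gamma)=\xi(\gamma)\sqrt{(1+\gamma)/2},
$$

where $\xi$ is the Isgur–Wise function. The spectator keeps its spin.

The identity $(\bar\sigma^\mu)_{ab}(\bar\sigma_\mu)_{cd}=2\epsilon_{ac}\epsilon_{bd}$ shows that the $V-A$ interaction couples $c$ and $s$ to a singlet of left-handed spinors and passes the $b$ spin to the $\bar c$. A boost of rapidity $y$ multiplies a left-handed spinor by $e^{-y\sigma_z/2}$. The $c$ has rapidity $y$, while $s$ and $\bar c$ have rapidity $-y$. Since the initial $b\bar s$ pair is a spin singlet, the final state is a constant times $\zeta(\gamma)|W\rangle$, with

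$$
|W\rangle=\big(e^{-y}\uparrow\downarrow-\,e^{y}\downarrow\uparrow\big)_{cs}\,
\big(e^{-y/2}\uparrow\downarrow-\,e^{y/2}\downarrow\uparrow\big)_{\bar c\bar s}. \tag{11}
$$

In terms of mesons,

$$
|W\rangle=\cosh\tfrac{3y}2\,(V_0V_0+PP)-\sinh\tfrac{3y}2\,(PV_0+V_0P)
-\sqrt{\gamma+1}\,|\!\parallel\rangle+\sqrt{\gamma-1}\,|\!\perp\rangle . \tag{12}
$$

At $\gamma_0$ the $D_s^*D_s^*$ polarization fractions are $f_L=0.527$, $f_\parallel=0.420$ and $f_\perp=0.054$. The first agrees with the value $0.519\pm0.057$ measured in the related decay $B^0\to D_s^{*+}D^{*-}$ [12].

The helicity zero parts of Eqs. (10) and (12) are orthogonal for every $y$. *The $D_sD_s$ contribution cancels the longitudinal $D_s^*D_s^*$ contribution, and the two $D_sD_s^*$ contributions cancel each other.* The reason is visible in Eq. (11). Whenever the decay yields two mesons of zero helicity, the $c$ and $\bar c$ spins are parallel, and such a pair cannot annihilate in a $J=0$ state. A related cancellation between $D_s^*D$ and $D_sD^*$ was noted for $B\to\phi K^*$ in Ref. [13].

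Only the transverse $D_s^*D_s^*$ states remain:

$$
\rho_+={\rm Re}\,\frac{\tau_+a_\parallel^*}{\sqrt2},\qquad
\rho_-={\rm Re}\,\frac{\tau_-a_\perp^*}{\sqrt2}. \tag{13}
$$

Eq. (8) and the fractions above give $|a_\parallel|^2=5.33\times10^{-3}$ and $|a_\perp|^2=6.8\times10^{-4}$. With Eqs. (6) and (7) we arrive at

$$
{\cal BR}_{\rm abs}\le B_0\equiv\tfrac16\big(\bar p_+|a_\parallel|^2+\bar p_-|a_\perp|^2\big)=6.3\times10^{-9}. \tag{14}
$$

The experimental uncertainty of $B_0$ is 15%.

The bound is thirty times below the first number in Eq. (1). For comparison, the imaginary part of the full charm quark loop corresponds to $7\times10^{-9}$, according to Eqs. (46)–(49) of Ref. [1]. Duality therefore needs no large cancellation between the $D_s^{(*)}D_s^{(*)}$ states and other states. The overestimate suspected in Ref. [1] does occur.

We turn to the real part. As in Ref. [5], we remove the gauge invariant factor $s/2$ from the amplitude and define the contribution of ${\cal D}$ by an unsubtracted dispersion integral. With $x=s/M^2$ and $x_0=4m^2/M^2=0.599$,

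$$
R_\eta(z)=\frac1\pi\int_{x_0}^\infty\frac{\rho_\eta(x)\,dx}{x-z},\qquad
{\cal BR}=\sum_\eta|R_\eta(1+i0)|^2 . \tag{15}
$$

The real part due to a subset of channels depends on how the weak vertex is continued away from $x=1$. We use the matrix element of the weak Hamiltonian between a physical $B_s$ at rest and a meson pair of energy $\sqrt s$. This is again proportional to $\zeta(\gamma)|W\rangle$, now with $\gamma=\gamma_0\sqrt x$. We apply (a)–(c) along the whole cut.

The energy dependence of $\rho_\eta$ is that of $\sqrt\beta\,\tau_\eta\,\zeta\,\langle e_\eta|W\rangle/s$, where $|\langle e_\pm|W\rangle|^2=(\gamma\pm1)/2$. Write $|\rho|^2=\rho_+^2+\rho_-^2$ and $\kappa=(\bar p_--\bar p_+)/(\bar p_-+\bar p_+)=0.189$. Normalizing at $x=1$ to Eq. (14), we find

$$
|\rho(x)|\le\sqrt{B_0}\,h(x),\qquad
h^2=\frac{\zeta^2(\gamma)}{\zeta^2(\gamma_0)}\,\frac{\beta}{\beta_0}\,\frac{\gamma-\kappa}{\gamma_0-\kappa}\,\frac1{x^2}. \tag{16}
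$$

The Bjorken sum rule [14] states that $|\zeta|\le1$. Hence $h=O(x^{-3/4})$, and Eq. (15) converges without a cutoff.

For the numerical bound we need two properties of $\zeta$. An Isgur–Wise slope near 1.2 with the usual curvature [15] gives $\xi(\gamma_0)\simeq0.72$ and $\zeta(\gamma_0)\simeq0.77$, and we take $\zeta(\gamma_0)\ge0.75$. We also take $|\zeta(\gamma)|\le\zeta(\gamma_0)$ at larger recoil.

Put $u=1/\gamma$ and $g(u)=u(1-\kappa u)\sqrt{1-u^2}$. Apart from the ratio of the $\zeta$'s, $xh^2$ is proportional to $g$ and $h^2$ is proportional to $u^2g$. At $u=1/\gamma_0$ these two functions equal $0.418$ and $0.251$. Their maxima on $0<u<1$ are $0.435$ and $0.272$. It follows that

$$
h(x)\le1.4\quad(x_0\le x\le1),\qquad h(x)\le1.02\,x^{-1/2}\quad(x\ge1). \tag{17}
$$

A bound on $|\rho|$ does not by itself limit a principal value integral at a single point. We therefore assume that the spectrum has no structure finer than a scale $\delta<1-x_0$ near the $B_s$ mass:

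$$
|\rho(x)-\rho(1)|\le\sqrt{B_0}\,\frac{|x-1|}{\delta}\qquad\text{for }|x-1|\le\delta . \tag{18}
$$

This window contributes at most $2\sqrt{B_0}/\pi$ to $|{\rm Re}\,R|$. Outside it we integrate Eq. (17), taking the least favourable sign everywhere. Adding the absorptive part gives

$$
{\cal BR}\le B_0\left\{1+\frac1{\pi^2}\left[2+1.4\ln\frac{1-x_0}{\delta}
+1.02\ln\frac{(1+\sqrt{1+\delta})^2}{\delta}\right]^2\right\}. \tag{19}
$$

For $\delta=0.1$, which corresponds to $0.27$ GeV in $\sqrt s$, this is

$$
{\cal BR}(B_s\to D_s^{(*)}D_s^{(*)}\to2\gamma)\le4.5\times10^{-8}, \tag{20}
$$

eight times below the second number in Eq. (1). Even for structure as fine as 27 MeV ($\delta=0.01$), the bound is $1.2\times10^{-7}$.

Condition (18) is not needed if the rate is averaged over energy, as is usual in duality arguments [16]. Let $\langle\cdots\rangle$ denote the average over real $x$ with weight $(\delta/\pi)/[(x-1)^2+\delta^2]$. On the real axis $|R_\eta|^2={\rm Re}\,(R_\eta^2)+2\rho_\eta^2$. Since $\rho_\eta$ is square integrable, Poisson's formula applies to the analytic function $R_\eta^2$, and

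$$
\Big\langle\sum_\eta|R_\eta|^2\Big\rangle
=2\langle|\rho|^2\rangle+\sum_\eta{\rm Re}\,\big[R_\eta(1+i\delta)^2\big]
\le B_0\big(1.4^2+1.02^2+K^2\big). \tag{21}
$$

Here $\sqrt{B_0}\,K$ bounds $|{\rm Re}\,R(1+i\delta)|$, with

$$
\pi K=\int_{x_0}^\infty\frac{h(x)\,|x-1|\,dx}{(x-1)^2+\delta^2}
\le0.7\ln\!\Big[1+\frac{(1-x_0)^2}{\delta^2}\Big]+1.02\Big[\ln\frac4\delta+\frac{\pi\delta}2\Big]. \tag{22}
$$

To obtain the last bracket, split $x^{-1/2}$ into $x^{-1}$ and $x^{-1/2}-x^{-1}$, and set $\delta=0$ in the second piece. For $\delta=0.1$ the averaged rate is below $4.2\times10^{-8}$.

These are leading order bounds, and we have not calculated their $\alpha_s$ and $1/m_c$ corrections. Two such corrections deserve comment.

The first is the coupling of a photon to the strange quark, which Ref. [17] finds to change the exclusive cross sections considerably. This coupling requires an extra gluon exchange, so the squared amplitudes, summed over all states with charm, are of relative order $\alpha_s^2$. By the Schwarz inequality, it shifts $\sqrt{{\cal BR}_{\rm abs}}$ by at most $O(\alpha_s)\sqrt{\bar p_-{\cal BR}({\cal D})}$, whatever its share of a single channel. The shift matters more for Eq. (14) than for Eq. (9).

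The second is the breaking of Eq. (12). The data of Ref. [9] imply ${\cal BR}(B_s\to D_sD_s)\simeq0.43\%$, against $0.67\%$ for longitudinal $D_s^*D_s^*$ with the above $f_L$. With the relative phase of Eq. (12), the uncancelled remainder is 16% of the transverse term in $\rho_+$. A first measurement of $f_L$ in $B_s\to D_s^*D_s^*$ [18] is low, with a large error. If factorization should fail there, Eq. (9) would still apply.

On the other hand, $F=1/3$ is generous, since it allows every $c\bar c$ pair to end as two ground state mesons. In the heavy quark limit $F$ equals $\sigma(e^+e^-\to D_s^{(*)}D_s^{(*)})/\sigma(e^+e^-\to{\rm charm})$ at the same energy. At 4.17 GeV, near the peak of $D_sD_s^*$ production, that channel gives $0.92$ nb out of $9.0$ nb [19]. If $F\le0.1$ along the cut, then $B_0$ becomes $2\times10^{-9}$ and Eq. (20) becomes $1.4\times10^{-8}$. These two figures are only indications, because we have not established that inequality from data.

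In summary, we have bounded the $D_s^{(*)}D_s^{(*)}$ contribution to $B_s\to\gamma\gamma$ by comparing it with inclusive charm production by two photons. The pointlike amplitudes behind the earlier estimate exceed the inclusive probability, and they miss a cancellation among the spin states. Under assumptions (a)–(c) the absorptive part is at most $6.3\times10^{-9}$. The full contribution is at most $4.5\times10^{-8}$ for a spectrum that is smooth in the sense of Eq. (18). To this accuracy, a long distance contribution of a few times $10^{-7}$ from these channels is excluded.
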